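\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EXP}{\textsc{ExpTime}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\ALC}{\mathcal{ALC}}
\newcommand{\hs}{\heartsuit}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\monus}{\mathbin{\dot-}}
\newcommand{\Start}{\mathsf{start}}
\newcommand{\Stop}{\mathsf{stop}}

\title{A Trichotomy for Global Assumptions in\\ Non-Expansive Quantitative Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantitative modal logics over the non-expansive propositional base (minimum, negation and constant shifts) describe vague knowledge and characterize behavioural distances. Gebhart, Schr\"oder and Wild have given a coalgebraic criterion that places satisfiability in such logics in \PSPACE, and have asked for a generic \EXP{} algorithm for reasoning under global assumptions (TBoxes). We show that the answer depends on the form of the assumptions. Under \emph{bounds}, which compare formulas with constants, every logic meeting the criterion is in \EXP. Under \emph{inclusions}, which compare formulas with each other, there is no generic algorithm: the logic of \emph{generally} meets the criterion but becomes undecidable.

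Our main result classifies all semialgebraic integral modalities on finitely branching Markov chains, a class that contains expectation, quantiles, and Choquet and Sugeno integrals. For Sugeno modalities that distinguish only finitely many ranges of probabilities, both problems are \EXP-complete. All other Sugeno modalities are \EXP-complete under bounds and undecidable under inclusions. Every remaining modality is undecidable already under bounds; this covers the expectation modality \emph{probably}. Within this class, the \PSPACE{} criterion is therefore necessary as well as sufficient for decidability under bounds.
\end{abstract}

\noindent\textbf{Keywords:} quantitative modal logic, fuzzy description logic, coalgebra, TBoxes, undecidability

\section{Introduction}

In a quantitative modal logic, formulas take truth values in the unit interval. Such logics serve as fuzzy description logics, and in concurrency theory they measure how far apart two states behave. On Markov chains, two modalities stand out. The first, \emph{probably}, takes expected values and characterizes the behavioural distance built from the Kantorovich metric~\cite{BW05}. The second, \emph{generally}~\cite{SP11}, takes Sugeno integrals and plays the same role for the L\'evy-Prokhorov metric~\cite{WildEA26,ForsterEA26}. Both are used over the \emph{non-expansive} propositional base, which consists of minimum, negation and subtraction of constants.

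We are concerned with reasoning under \emph{global assumptions}, that is, axioms required to hold at every state. In description logic these make up the TBox, which holds the general knowledge about a domain. They come in two forms. A \emph{bound} confines the value of a formula to a fixed interval, and an \emph{inclusion} $\phi\sqsubseteq\psi$ requires that the value of~$\phi$ never exceeds that of~$\psi$. Over the \L{}ukasiewicz base, TBoxes lead to undecidability (see~\cite{BDP15}). Over the non-expansive base, on the other hand, the logic of fuzzy relations, \emph{non-expansive fuzzy $\ALC$}, is in \EXP{} even under inclusions~\cite{GSW25}.

Gebhart, Schr\"oder and Wild~\cite{GSW} have extended the analysis of non-expansive logics to arbitrary coalgebraic system types, in the absence of TBoxes. They prove a \PSPACE{} upper bound for all logics that are \emph{polynomial-space bounded}, their main example being the logic of \emph{generally}. They close by asking for a generic algorithm that handles TBoxes, ideally in \EXP.

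We answer this question. Under bounds, every polynomial-space bounded logic is in \EXP{} (Theorem~\ref{thm:generic}). The same holds under inclusions if the logic has an additional rounding property. Some such restriction is unavoidable, since the logic of \emph{generally} is undecidable under inclusions.

We then determine exactly where decidability ends for a large class of probabilistic modalities. An \emph{integral modality} sends a predicate~$f$ and a successor distribution~$\mu$ to
\[
 \hs f(\mu)=\int_0^1 k\bigl(\alpha,\mu(f>\alpha)\bigr)\,d\alpha
\]
for a semialgebraic kernel~$k$. This class contains \emph{probably}, \emph{generally} and the quantile modalities treated in~\cite{GSW}. We call~$\hs$ a \emph{Sugeno modality} if it satisfies $\hs(f\land c)=(\hs f)\land c$ for constants~$c$, and \emph{stepwise} if in addition it takes only finitely many values on two-valued predicates. Our main result, Theorem~\ref{thm:main}, is the following trichotomy.
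\begin{center}
\begin{tabular}{llll}
\toprule
Modality & Example & Under bounds & Under inclusions\\
\midrule
stepwise & quantiles & \EXP-complete & \EXP-complete\\
Sugeno, not stepwise & \emph{generally} & \EXP-complete & undecidable\\
not Sugeno & \emph{probably} & undecidable & undecidable\\
\bottomrule
\end{tabular}
\end{center}
It follows that the criterion of~\cite{GSW} marks the exact limit of decidability under bounds for these modalities. It also follows that every integral modality that is continuous in the transition probabilities is undecidable under inclusions.

The last row is the hardest. Bounds offer no direct way to compare two truth values, the kernel may be nonlinear, and a model can spread a counter value over successors so that it is correct only on average. We deal with this by a simulation of counter machines that uses only one-sided inequalities and tolerates errors of second order.

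\paragraph*{Related Work}
Borgwardt, Distel and Pe\~naloza~\cite{BDP15} classify fuzzy description logics with inclusions according to their t-norms and constructors. Our classification keeps the propositional base fixed and varies the modality. Section~\ref{sec:inclusions} follows their general plan of combining an arithmetic operation with a transfer of values to successors, but has to obtain both from the modality. Chodil and Ku\v{c}era~\cite{CK24,CK25} prove undecidability of satisfiability in PCTL, and we owe to them the idea of using convexity to keep counters from being split among successors. Their reduction uses path operators, which our logics lack.

Our upper bounds use type elimination~\cite{Pratt79}, which has been applied to two-valued coalgebraic logics with global assumptions in~\cite{KPS22}. Rounding to midpoints of a grid comes from the treatment of non-expansive fuzzy $\ALC$~\cite{GSW25}. Sugeno modalities are studied in coalgebraic generality in~\cite{ForsterEA26}. In aggregation theory, integral modalities are Choquet integrals for level-dependent capacities~\cite{GMG11}, and are closely related to comonotonically modular functions~\cite{CM13}.

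\paragraph*{Organization}
Section~\ref{sec:logic} recalls the coalgebraic framework, and Section~\ref{sec:integral} introduces integral modalities and states the trichotomy. The upper bounds are proved in Section~\ref{sec:upper}, and the two undecidability results in Sections~\ref{sec:inclusions} and~\ref{sec:bounds}. Section~\ref{sec:cases} assembles the main result and discusses instances. Two proofs are deferred to the appendix.

\section{Non-Expansive Logics with Global Assumptions}\label{sec:logic}

We use the framework of~\cite{GSW}, with propositional atoms made explicit.

\paragraph*{Syntax}
Given a set~$\Lambda$ of unary modalities, formulas are generated by
\[
 \phi,\psi::=0\mid p\mid\neg\phi\mid\phi\ominus c\mid\phi\land\psi\mid\hs\phi ,
\]
where $p$ is an atom, $c\in[0,1]$ is a rational written in binary, and $\hs\in\Lambda$.

\paragraph*{Semantics}
A \emph{logic} is given by a set functor~$F$ and, for each $\hs\in\Lambda$, a predicate lifting, that is, a natural family of maps $[0,1]^X\to[0,1]^{FX}$. We write $\hs f(t)$ for its value at $f\colon X\to[0,1]$ and $t\in FX$. A \emph{model} consists of a coalgebra $\xi\colon X\to FX$ and a map $X\to[0,1]$ for each atom. We identify a formula with the map $X\to[0,1]$ that it denotes:
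\[
 \neg\phi=1-\phi,\quad \phi\ominus c=\max(\phi-c,0),\quad \phi\land\psi=\min(\phi,\psi),\quad(\hs\phi)(x)=\hs\phi(\xi(x)).
\]
Maximum~$\lor$, rational constants and truncated addition $\phi\oplus c$ are definable. The \emph{dual} of~$\hs$ is $\neg\hs\neg$.

\paragraph*{Global assumptions}
A \emph{bound} is an expression $\phi\in I$ where $I\subseteq[0,1]$ is an interval with rational endpoints. It is \emph{closed} if~$I$ is closed. We also write bounds as $\phi\le c$, $\phi=c$, and so on. An \emph{inclusion} $\phi\sqsubseteq\psi$ holds at~$x$ if $\phi(x)\le\psi(x)$, and $\phi\equiv\psi$ abbreviates two inclusions.

An instance of \emph{satisfiability under inclusions} consists of a finite set~$\mathcal T$ of bounds and inclusions (the TBox) and a finite set of bounds (the \emph{query}). The question is whether some model satisfies~$\mathcal T$ at all states and the query at some state. In \emph{satisfiability under bounds}, $\mathcal T$ contains only bounds.

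A closed bound can be written as a pair of inclusions. The TBoxes in our undecidability proofs contain no other bounds, so they are TBoxes in the sense of~\cite{GSW25}. The closed bound $p\land\neg p=0$ makes an atom \emph{crisp}, i.e.\ two-valued. We treat crisp formulas as sets. Boolean conditions on crisp atoms are again closed bounds.

\paragraph*{Co-rules}
We recall the criterion of~\cite{GSW}. A \emph{premise} is a finite set of conditions $\hs v\in I$, where~$v$ is a variable, $I$ is a nonempty interval with rational endpoints, and each $\hs v$ occurs at most once. A \emph{conclusion} assigns an interval to each variable of the premise. A valuation~$\tau$, which maps variables to predicates on a nonempty set~$X$, \emph{realizes} a conclusion~$\Delta$ if some $x\in X$ has $\tau(v)(x)\in\Delta(v)$ for all~$v$. For $t\in FX$, the pair $(\tau,t)$ \emph{satisfies} the premise if $\hs(\tau(v))(t)\in I$ for each of its conditions.

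A \emph{co-rule} consists of a premise and finitely many conclusions. It is \emph{sound} if for every~$\tau$ realizing all conclusions there is~$t$ such that $(\tau,t)$ satisfies the premise. A set of co-rules is \emph{complete} if whenever $(\tau,t)$ satisfies a premise, $\tau$ realizes all conclusions of some co-rule in the set with that premise.

\begin{defn}[\cite{GSW}]
A logic is \emph{polynomial-space bounded} if it has a complete set of sound co-rules with the following properties.
\begin{enumerate}
\item Each premise has at most exponentially many co-rules, each with at most exponentially many conclusions, and these can be enumerated in polynomial space.
\item The endpoints in the conclusions of a co-rule lie in the additive group generated by~$1$ and the endpoints in its premise.
\end{enumerate}
\end{defn}

\section{Integral Modalities}\label{sec:integral}

Let $\mathcal D_{\mathrm{fin}}X$ be the set of finitely supported probability distributions on~$X$. Models for this functor are finitely branching Markov chains, briefly \emph{chains}. When a state is understood, $\mu$ denotes its successor distribution, and we write $\hs f$ for $\hs f(\mu)$. We abbreviate $\mu(\{x\in A\mid f(x)>\alpha\})$ as $\mu(A,f>\alpha)$, and similarly for other conditions. We write $[P]$ for the truth value of a statement~$P$.

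A function is \emph{semialgebraic} if its graph is definable without parameters in the ordered field of reals. We use the standard consequences of cell decomposition~\cite[Chapters~3 and~7]{vdD98}. In particular, a semialgebraic function of one variable is $C^2$ outside finitely many points, and is piecewise constant or strictly monotone.

\begin{defn}
A \emph{kernel} is a semialgebraic function $k\colon[0,1]^2\to[0,1]$ such that $k(\alpha,p)$ is nondecreasing in~$p$, $k(\alpha,0)=0$ and $k(\alpha,1)=1$. The associated \emph{integral modality}~$\hs$ and its \emph{profile}~$h$ are given by
\[
 \hs f(\mu)=\int_0^1k(\alpha,\mu(f>\alpha))\,d\alpha,\qquad h(p)=\int_0^1k(\alpha,p)\,d\alpha .
\]
The modality is \emph{Sugeno} if $\hs(f\land c)=(\hs f)\land c$ for all $f$, $\mu$ and $c\in[0,1]$. It is \emph{stepwise} if it is Sugeno and~$h$ has finite range.
\end{defn}

Thus $\hs A=h(\mu(A))$ for crisp~$A$. The dual of~$\hs$ is the integral modality with kernel $1-k(1-\alpha,1-p)$.

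\begin{example}
The kernel $k(\alpha,p)=p$ gives expectation, i.e.\ \emph{probably}. The kernel $[p>\alpha\text{ or }p=1]$ gives \emph{generally}, $\sup_\alpha\min(\alpha,\mu(f\ge\alpha))$. Both have the identity as their profile. For rational $q\in[0,1)$, the kernel $[p>q]$ gives the quantile modality~$\boldsymbol M_q$ of \emph{quantitative fuzzy $\ALC$}~\cite{SP11}. Kernels that do not depend on~$\alpha$ give Choquet integrals for distorted probabilities, the probabilistic form of ordered weighted averages~\cite{Yager88}.
\end{example}

\begin{remark}
The class can be described without kernels. Let~$\hs$ be a monotone predicate lifting for $\mathcal D_{\mathrm{fin}}$ such that
\[
 \hs c=c\qquad\text{and}\qquad\hs(f\land c)+\hs(f\lor c)=\hs f+c
\]
for constants~$c$. Suppose that $K(x,p)=\hs(x\land A)$, where~$A$ is crisp with $\mu(A)=p$, is semialgebraic. For $c\le x$ we get $\hs(c\lor(x\land A))-c=K(x,p)-K(c,p)$. By monotonicity, this lies in $[0,x-c]$ and is nondecreasing in~$p$. So the right derivative of~$K$ in~$x$, extended by $k(1,p)=p$, is a kernel. Cutting~$f$ successively at its values on $\supp\mu$ shows that~$\hs$ is the associated integral modality. Conversely, every integral modality is monotone and satisfies the two laws.
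\end{remark}

\begin{lemma}\label{lem:sugeno}
An integral modality is Sugeno iff for each~$p$ we have $k(\alpha,p)=[\alpha<h(p)]$ for almost all~$\alpha$. In this case~$h$ is semialgebraic, and for all $z\in[0,1]$,
\begin{equation}\label{eq:threshold}
 \hs f>z\iff h(\mu(f>z))>z,\qquad \hs f\ge z\iff h(\mu(f\ge z))\ge z .
\end{equation}
\end{lemma}
\begin{proof}
For crisp~$f$, the Sugeno law reads $\int_0^ck(\alpha,p)\,d\alpha=\min(h(p),c)$. Differentiating in~$c$ gives the condition on~$k$.

Now assume that condition. As $\mu(f>\alpha)$ takes finitely many values, $\hs f$ is the length of the set $\{\alpha\mid\alpha<h(\mu(f>\alpha))\}$. This set is downward closed. It has no greatest element, since $\mu(f>\alpha)$ is locally constant to the right. Hence it equals $[0,\hs f)$, which is the first equivalence. The second is trivial for $z=0$, and otherwise follows since $\mu(f>\alpha)=\mu(f\ge z)$ for~$\alpha$ slightly below~$z$. The first equivalence implies the Sugeno law. Finally, $h(p)>z$ iff $k(\cdot,p)=1$ on some nonempty open interval above~$z$, so~$h$ is semialgebraic.
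\end{proof}

\begin{theorem}[Trichotomy]\label{thm:main}
Let~$\Lambda$ be a finite nonempty set of integral modalities.
\begin{enumerate}
\item If all members of~$\Lambda$ are stepwise, then satisfiability is \EXP-complete both under bounds and under inclusions.
\item If all members are Sugeno but some member is not stepwise, then satisfiability is \EXP-complete under bounds and undecidable under inclusions.
\item If some member is not Sugeno, then satisfiability is undecidable already under closed bounds.
\end{enumerate}
The same holds if only finite chains are admitted as models.
\end{theorem}

\section{A Generic Elimination Algorithm}\label{sec:upper}

We first work over an arbitrary functor. For an integer $D\ge1$, the \emph{rounding map} $\rho=\rho_D\colon[0,1]\to[0,1]$ fixes the \emph{grid points} $i/D$ and sends each interval $(i/D,(i+1)/D)$ to its midpoint. It is nondecreasing and preserves membership and non-membership in intervals with endpoints on the grid. It commutes with $\neg$, with $\land$, and with $(-)\ominus c$ for~$c$ on the grid.

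Soundness of a co-rule provides a transition~$t$ that may depend on the exact truth values at the successors. In a cyclic model, these values depend on~$t$ in turn. The following observation removes the circularity.

\begin{lemma}\label{lem:cells}
In a polynomial-space bounded logic, let $f,f'$ be predicates on a nonempty set~$X$ with $\rho\circ f=\rho\circ f'$. Then $\rho(\hs f(t))=\rho(\hs f'(t))$ for all $\hs\in\Lambda$ and $t\in FX$.
\end{lemma}
\begin{proof}
Let $I$ and $I'$ be the fibres of~$\rho$ containing $\hs f(t)$ and $\hs f'(t)$. The valuation $(f,f')$ and~$t$ satisfy the premise $\{\hs v\in I,\ \hs v'\in I'\}$. By completeness, $(f,f')$ realizes all conclusions of some co-rule for this premise. Their endpoints are on the grid, so $(f,f)$ realizes them too. By soundness there is~$t'$ with $\hs f(t')\in I\cap I'$. Hence $I=I'$.
\end{proof}

\begin{defn}
A logic \emph{admits rounding} if for all~$D$, $X$ and $t\in FX$ there is $t'\in FX$ such that $\hs(\rho_D\circ f)(t')=\rho_D(\hs f(t))$ for all $\hs\in\Lambda$ and all~$f$.
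\end{defn}

\begin{theorem}\label{thm:generic}
In a polynomial-space bounded logic, satisfiability under bounds is in \EXP. If the logic also admits rounding, then so is satisfiability under inclusions. In both cases, satisfiable instances of size~$n$ have models with $2^{O(n^2)}$ states.
\end{theorem}
\begin{proof}
Let~$D$ be the product of the denominators of the endpoints and shift constants in the instance, so $D\le2^{O(n)}$. A \emph{type} is a map~$\sigma$ from the subformulas of the instance to the image of~$\rho$ that obeys the semantic clauses for $0,\neg,\ominus,\land$ and satisfies the TBox. There are $2^{O(n^2)}$ types. Take a variable $v_{\hs\phi}$ for each modal subformula, and let $\Gamma_\sigma$ be the premise with the conditions
\[
 \hs v_{\hs\phi}\in\rho^{-1}(\sigma(\hs\phi)).
\]
Every nonempty set~$Y$ of types carries the valuation $\tau_Y(v_{\hs\phi})(\sigma')=\sigma'(\phi)$.

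Start with the set~$Y$ of all types. As long as possible, remove a type~$\sigma$ such that no co-rule for~$\Gamma_\sigma$ has all its conclusions realized by~$\tau_Y$. Accept if some remaining type satisfies the query. There are exponentially many rounds, each taking exponential time.

Suppose that the instance has a model. Each state~$x$ yields a type $\phi\mapsto\rho(\phi(x))$. By completeness, the premise of this type has a co-rule whose conclusions are realized at states of the model. The endpoints of the conclusions are on the grid, so they are also realized at the types of these states. By induction, no type of a state is ever removed, and the algorithm accepts.

Conversely, suppose that the algorithm accepts with final set~$Y$. For $\sigma\in Y$, soundness gives $t_\sigma\in FY$ such that $(\tau_Y,t_\sigma)$ satisfies~$\Gamma_\sigma$. Put $\xi(\sigma)=t_\sigma$ and $p(\sigma)=\sigma(p)$. Induction on~$\phi$, with Lemma~\ref{lem:cells} in the modal case, gives $\rho(\phi(\sigma))=\sigma(\phi)$. So this model satisfies the bounds of the TBox everywhere and the query somewhere.

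If the logic admits rounding, put $\xi(\sigma)=t'_\sigma$ instead. Since~$\rho$ fixes the values of~$\tau_Y$, induction now gives $\phi(\sigma)=\sigma(\phi)$. Hence the inclusions hold as well.
\end{proof}

We apply this to integral modalities. The next proof extends the construction given for \emph{generally} in~\cite{GSW}.

\begin{lemma}\label{lem:psb}
The logic of a finite set of Sugeno modalities is polynomial-space bounded.
\end{lemma}
\begin{proof}
Take a premise with~$n$ conditions. Its endpoints, together with $0$ and~$1$, divide $[0,1]$ into points and open intervals. Call a conclusion \emph{basic} if it assigns one of these pieces to each variable. By~\eqref{eq:threshold}, satisfaction of the premise depends only on the probabilities of $2n$ events of the form $v>z$ or $v\ge z$ with~$z$ an endpoint. Each basic conclusion decides all these events.

Take one co-rule for each set of at most $2n+1$ basic conclusions that carries a probability distribution for which the $2n$ probabilities satisfy the premise. These co-rules are sound, since we can move the weights to points realizing the conclusions. For completeness, note that under any valuation and any distribution~$\mu$, the vector of the $2n$ probabilities is a convex combination of the $0/1$-vectors of the points in $\supp\mu$. By Carath\'eodory's theorem, at most $2n+1$ of these points suffice.

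Candidate sets have polynomial size. The existence of suitable weights is an existential sentence of polynomial size over the reals, and so is decidable in polynomial space~\cite{Canny88}. The condition on endpoints holds by construction.
\end{proof}

\begin{lemma}\label{lem:stepwise}
For a finite set of stepwise modalities, satisfiability under inclusions is in \EXP, and satisfiable instances have finite models.
\end{lemma}
\begin{proof}
Let~$Q$ be a Sugeno modality whose profile~$h$ takes only the values $0$ and~$1$. By~\eqref{eq:threshold}, $Qf$ is the maximum of $\min_Sf$ over all $S\subseteq\supp\mu$ with $h(\mu(S))=1$. So~$Q$ commutes with every nondecreasing map. Logics of such modalities therefore admit rounding, with $t'=t$, and Theorem~\ref{thm:generic} applies to them by Lemma~\ref{lem:psb}.

Now let~$\hs$ be stepwise, and let $c_1,c_2,\dots$ be the finitely many nonzero values of its profile~$h$. They are algebraic numbers. Let~$Q_j$ have the kernel $[h(p)\ge c_j]$. By~\eqref{eq:threshold},
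\[
 \hs f=\max\nolimits_j\min(c_j,Q_jf).
\]
After naming modal arguments by fresh atoms, we can substitute this expression for every modality with polynomial overhead.

It remains to remove the irrational constants~$c_j$, now collected from all modalities. Let~$D$ be as in the proof of Theorem~\ref{thm:generic}. Put $Z=\{0,\pm c_1,\pm c_2,\dots\}+\frac1D\mathbb Z$, and let~$N$ be the number of points of~$Z$ in $[0,1/D)$. Let~$g$ be the increasing bijection of~$\mathbb R$ that fixes~$0$, maps~$Z$ onto $\frac1{ND}\mathbb Z$, and is affine between consecutive points of~$Z$. Then $g(-x)=-g(x)$ and $g(x+1/D)=g(x)+1/D$. So~$g$ fixes the grid points and commutes with the connectives of the instance and with the~$Q_j$. Applying~$g$ or~$g^{-1}$ to the values of all atoms shows that replacing each~$c_j$ with the rational $g(c_j)$ preserves and reflects satisfiability. The $c_j$ are fixed algebraic numbers, so the $g(c_j)$ can be computed in polynomial time.
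\end{proof}

\begin{lemma}\label{lem:hard}
For every integral modality, satisfiability under bounds is \EXP-hard, also over finite chains.
\end{lemma}
The proof, by reduction from the modal logic~$\mathbf K$ with global assumptions, is in the appendix.

\section{Undecidability under Inclusions}\label{sec:inclusions}

A \emph{counter machine} has two counters, finitely many control states including an initial state~$q_0$, and transitions $(q,\mathit{op},q')$. The operation $\mathit{op}$ increments a counter, decrements a nonzero counter, or checks that a counter is zero. Runs start in the configuration $(q_0,0,0)$. We use two standard consequences of Minsky's simulation of Turing machines~\cite{Minsky67}. First, it is undecidable whether a given configuration $(q_f,0,0)$ is reachable. Second, no algorithm separates the machines having a run that repeats a configuration from the machines having no infinite run.

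\begin{theorem}\label{thm:inclusions}
If~$\hs$ is Sugeno but not stepwise, then satisfiability under inclusions is undecidable, also over finite chains.
\end{theorem}
\begin{proof}
The profile~$h$ is semialgebraic and has infinite range. So it is continuous and strictly increasing on some open interval $J\subseteq(0,1)$. Let $\theta\colon h(J)\to J$ be the inverse. For $z\in h(J)$ and $p\in[0,1]$, the number $h(p)$ compares with~$z$ as~$p$ compares with $\theta(z)$. Choose rationals $a'<a<b$ in $h(J)$ such that $\eta=\theta(b)-\theta(a)$ and $m=\theta(b)-\theta(a')$ satisfy
\[
 6\eta<m,\qquad\theta(a)+m\le1 .
\]
This is achieved by taking~$a'$ close to~$b$, and then~$a$ much closer to~$b$. For \emph{generally}, one may take $a'=0.1$, $a=0.45$ and $b=0.5$. We use atoms $x,y$ and $r_j,r_j'$ for $j=0,1,2$, all confined to $[a,b]$ by the TBox.

\emph{Halving.} Put $s(z)=h\bigl(\frac12(\theta(a)+\theta(z))\bigr)$ for $z\in[a,b]$. This map is strictly increasing, and $a<s(z)<z$ for $z>a$. So the numbers $c_n=s^n(b)$ decrease strictly. We use~$c_n$ to represent the counter value~$n$. Take pairwise disjoint crisp atoms $e_0,e_1,e_2$ and require
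\begin{equation}\label{eq:half}
 \hs e_0\equiv a,\qquad \hs(e_0\lor e_1)\equiv y\equiv\hs(e_0\lor e_2),\qquad\hs(e_0\lor e_1\lor e_2)\equiv x .
\end{equation}
These axioms hold at a state iff $\mu(e_0)=\theta(a)$, $\mu(e_1)=\mu(e_2)=\theta(y)-\theta(a)$ and $y=s(x)$.

\emph{Copying.} Take crisp atoms $A,H,H'$ with $H$ and $H'$ disjoint from~$A$, and require
\begin{gather}
 \hs H\equiv a,\qquad\hs H'\equiv a',\qquad\hs(H'\lor A)\equiv b,\label{eq:masses}\\
 \hs(H\lor(A\land r_j))\equiv r_j'\equiv\hs(H'\lor(A\land r_j))\qquad(j=0,1,2).\label{eq:copy}
\end{gather}
The axioms~\eqref{eq:masses} say that $\mu(H)=\theta(a)$, $\mu(H')=\theta(a')$ and $\mu(A)=m$. Let~$z$ be the value of~$r_j'$ at the current state, and note that $0<z<1$. By~\eqref{eq:threshold}, the axioms~\eqref{eq:copy} imply
\[
 \theta(a)+\mu(A,r_j>z)\le\theta(z)\le\theta(b)-\mu(A,r_j<z).
\]
So both $\mu(A,r_j>z)$ and $\mu(A,r_j<z)$ are at most~$\eta$. Since $\mu(A)>6\eta$, there is a successor at which $r_0,r_1,r_2$ all take the current values of $r_0',r_1',r_2'$.

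Conversely, suppose that~\eqref{eq:masses} holds and that~$r_j$ has the same value $z\in[a,b]$ at all successors. Then by~\eqref{eq:threshold}, both modal formulas in~\eqref{eq:copy} have the value~$z$.

\emph{The machine.} Code the control states by distinct rationals in $[a,b]$. Take a crisp atom~$g_\ell$ for each transition~$\ell$, and require that at least one of them holds. An equation $\phi\equiv\psi$ is imposed only where~$g_\ell$ holds by writing $g_\ell\land\phi\equiv g_\ell\land\psi$. For $\ell=(q,\mathit{op},q')$, require in this way that $r_0$ and $r_0'$ equal the codes of $q$ and~$q'$. If $\mathit{op}$ concerns counter~$i$, require further that $r'_{3-i}\equiv r_{3-i}$ and that
\begin{itemize}
\item $r_i\equiv x$ and $r_i'\equiv y$ for an increment;
\item $r_i\equiv y$ and $r_i'\equiv x$ for a decrement;
\item $r_i\equiv r_i'\equiv b$ for a zero test.
\end{itemize}
The query says that~$r_0$ is the code of~$q_0$ and that $r_1=r_2=b$.

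Suppose that $(r_0,r_1,r_2)$ represents a configuration at a state of a model. Then $(r_0',r_1',r_2')$ represents a successor configuration. For a decrement, this holds because $c_n=s(x)$ implies $n\ge1$ and $x=c_{n-1}$. By copying, the successor configuration is represented by $(r_0,r_1,r_2)$ at some state. So a model of the instance yields an infinite run.

Conversely, take a run that repeats a configuration. View it as a finite set of positions~$t$, each with a transition and a next position~$t^+$. Let~$\Omega$ be the set of Boolean valuations of $e_0,e_1,e_2,A,H,H'$ that satisfy the disjointness conditions. The states of the model are the pairs $(t,\omega)$ with $\omega\in\Omega$. These six atoms are read off~$\omega$. The other atoms are chosen according to the step taken at~$t$, with $x=b$ and $y=c_1$ for zero tests. Choose a distribution~$\mu_t$ on~$\Omega$ with the probabilities demanded by \eqref{eq:half} and~\eqref{eq:masses}; it exists since $\theta(a)+m\le1$. Let $(t,\omega)$ move to $(t^+,\omega')$ with probability $\mu_t(\omega')$. This is a finite model of the instance. The theorem follows by inseparability.
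\end{proof}

\section{Undecidability under Bounds}\label{sec:bounds}

\begin{theorem}\label{thm:bounds}
If an integral modality~$\hs$ is not Sugeno, then satisfiability under closed bounds is undecidable, also over finite chains.
\end{theorem}

The proof occupies this section. We first isolate the properties of the kernel that it needs.

\paragraph*{Windows}
We apply~$\hs$ to predicates that equal~$b$ on one set, equal $a+f$ on a second set, and equal~$a$ elsewhere. This exposes only a small rectangle of the kernel. The data for this are:
\begin{itemize}
\item rationals $0\le a<b\le1$, with $d=b-a$, and a constant $\kappa\ge1$;
\item atoms $C_1,\dots,C_N$ and a finite set~$\Theta$ of closed bounds over them that forces them to be crisp and to partition the state space;
\item unions $A,H,H'$ of some of the~$C_i$, with $H'\subseteq H$ and $A\cap H=\emptyset$;
\item a probability distribution~$\mu_0$ on $\{C_1,\dots,C_N\}$.
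\end{itemize}
A \emph{reference chain} is a chain in which the~$C_i$ form a crisp partition and every successor distribution gives them the probabilities~$\mu_0$. For $K\in\{H,H'\}$ and a predicate~$f$, define at each state
\[
 \Phi_K(f)=\int_0^d\Bigl(k\bigl(a+t,\mu(K)+\mu(A,f>t)\bigr)-k\bigl(a+t,\mu(K)\bigr)\Bigr)\,dt .
\]
Put $U=\Phi_{H'}$ and $V=\Phi_H$. Both are monotone in~$f$ and vanish for $f=0$.

\begin{defn}
These data form a \emph{window} if the following hold.
\begin{itemize}
\item[(W1)] At each state of a model of~$\Theta$, we have $k(\alpha,\mu(H))=k(\alpha,\mu(H'))$ for all $\alpha\in[a,b]$. Moreover, for any predicates $f_0,\dots,f_4$ with values in $[0,d]$, there is a measure~$\pi$ on $\supp\mu$ of total mass at most~$1$ such that
\[
 U(f_0)\le\int(f_0+\kappa f_0^2)\,d\pi,\qquad V(f_j)\ge\int(f_j-\kappa f_j^2)\,d\pi\quad(1\le j\le4).
\]
\item[(W2)] Reference chains satisfy~$\Theta$. There is a continuous function $m\colon[0,d]\to(0,1]$ such that in reference chains,
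\[
 U(f)=V(f)=M(x):=\int_0^xm(t)\,dt
\]
whenever~$f$ has the constant value $x\le d$ on $\supp\mu$.
\item[(W3)] $\displaystyle\int_0^a\bigl(1-k(\alpha,\mu_0(H\cup A))\bigr)\,d\alpha+\int_b^1k(\alpha,\mu_0(H'))\,d\alpha>0$.
\end{itemize}
\end{defn}

By (W1), a single linear functional lies between $U$ and~$V$ up to errors of second order. Condition (W3) says that some part of the kernel outside $[a,b]$ can be used independently of the window.

\begin{lemma}\label{lem:window}
If~$\hs$ is not Sugeno, then~$\hs$ or its dual has a window.
\end{lemma}
The proof is in the appendix. Since the dual is definable, we assume from now on that~$\hs$ has a window, which we fix.

\paragraph*{Comparisons}
Let $L=\neg(A\lor H)$. For $K\in\{H,H'\}$, a formula~$\phi$ and an atom~$z$, let $W_K(\phi,z)$ be the formula, built by a crisp case distinction, that equals
\[
 z\lor b\text{ on }H',\quad b\text{ on }K\setminus H',\quad a\text{ on }H\setminus K,\quad(\phi\oplus a)\land b\text{ on }A,\quad z\land a\text{ on }L .
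\]
Split the integral defining~$\hs$ at $a$ and~$b$. By (W1), in models of~$\Theta$ we obtain
\begin{equation}\label{eq:glue}
 \hs W_K(\phi,z)=\Phi_K(\phi)+B(z),
\end{equation}
where
\[
 B(z)=\int_0^ak\bigl(\alpha,1-\mu(L,z\le\alpha)\bigr)d\alpha+\int_a^bk(\alpha,\mu(H))\,d\alpha+\int_b^1k\bigl(\alpha,\mu(H',z>\alpha)\bigr)d\alpha
\]
depends on neither $K$ nor~$\phi$. Suppose that the chain is a reference chain and that~$z$ is constant on $\supp\mu$. Then $B(z)$ is a fixed continuous function~$B_0$ of that constant, and (W3) says that $B_0(0)<B_0(1)$. Fix a rational~$\beta$ strictly between these two numbers.

A \emph{reading} is an expression $U(\phi)$ or $V(\phi)$. For each of the finitely many readings~$Q$ used below, we take a fresh atom~$z_Q$ and impose
\begin{equation}\label{eq:balance}
 Q+B(z_Q)=\beta .
\end{equation}
By~\eqref{eq:glue}, this is a closed bound. For readings $P$ and~$Q$, the expression
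\[
 P\monus Q:=(P+B(z_Q))\ominus\beta
\]
is then a formula with value $\max(P-Q,0)$. In particular, $P$ itself is available as the formula $P\monus V(0)$. The closed bound $g\land(P\monus Q)=0$ enforces $P\le Q$ wherever a crisp formula~$g$ holds. So bounds can compare readings.

\paragraph*{Registers}
We use five \emph{registers} $r_j=V(p_j)$, where $j\in\{0,\pm1,\pm2\}$ and the~$p_j$ are fresh atoms. The intention is that $r_{\pm i}/r_0$ is close to $2^{\pm n}$ when counter~$i$ has value~$n$.

For $n\in\{8,16,32,100,101\}$, put $P_{j,n,0}=V(0)$ and $P_{j,n,n}=r_j$. For $0<l<n$, put $P_{j,n,l}=V(p_{j,n,l})$ with fresh atoms $p_{j,n,l}$. Define
\[
 \mathsf{lo}_{j,n}=\bigwedge_{l=1}^n(P_{j,n,l}\monus P_{j,n,l-1}),\qquad
 \mathsf{hi}_{j,n}=\bigvee_{l=1}^n(P_{j,n,l}\monus P_{j,n,l-1}).
\]
The $n$ untruncated differences have the average $r_j/n\ge0$. Hence
\begin{equation}\label{eq:ruler}
 \mathsf{lo}_{j,n}\le r_j/n\le\mathsf{hi}_{j,n},
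\end{equation}
with equality if the $P_{j,n,l}$ are equally spaced.

\paragraph*{The reduction}
Let a counter machine and a control state~$q_f$ be given. The \emph{labels} are its transitions together with $\Start$ and $\Stop$. The label $\Start$ has no source, has target~$q_0$, and neither changes nor tests the counters. The label $\Stop$ has source~$q_f$, has no target, and tests both counters for zero. Take crisp atoms~$g_\ell$ for the labels. Let $\mathsf{next}_\ell$ be the disjunction of the $g_{\ell'}$ such that the source of~$\ell'$ is the target of~$\ell$. For a transition~$\ell$ that adds $e_i\in\{-1,0,1\}$ to counter~$i$, put
\[
 N_0(\ell)=16,\qquad N_{\pm i}(\ell)=16\cdot2^{\pm e_i}\qquad(i=1,2).
\]
Moreover, put $N_0(\Start)=100$ and $N_j(\Start)=101$ for $j\neq0$. Fix a rational~$\delta$ with $0<\delta\le d$ and $2\kappa\delta\le1/200$.

The TBox consists of~$\Theta$, the bounds~\eqref{eq:balance}, and closed bounds expressing the following.
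\begin{itemize}
\item[(R1)] Every state has exactly one label, and $r_j\le\delta$ for all~$j$.
\item[(R2)] We have $r_0\le r_i$ for $i=1,2$. If the label tests counter~$i$ for zero, then $r_0\le r_{-i}$. If the label is $\Start$, then $r_j\le r_0$ for all~$j$.
\item[(R3)] If the label is $\ell\ne\Stop$, then
\[
 r_0\le U(\mathsf{next}_\ell\land\mathsf{lo}_{0,N_0(\ell)})\qquad\text{and}\qquad V(\mathsf{hi}_{j,N_j(\ell)})\le r_j\quad(j\ne0).
\]
\end{itemize}
The query is $g_\Start\land r_0>0$. Theorem~\ref{thm:bounds} follows from the next two lemmas.

\begin{lemma}
If the machine can reach $(q_f,0,0)$, then the instance has a finite model.
\end{lemma}
\begin{proof}
Let $\Start=\ell_0,\ell_1,\dots,\ell_T=\Stop$ be the labels along such a run. For small $\varepsilon>0$, define
\[
 R_j(0)=\varepsilon,\qquad R_j(t+1)=N_j(\ell_t)\,M^{-1}(R_j(t))\quad(t<T).
\]
As $\varepsilon\to0$, we have $R_j(t)/\varepsilon\to m(0)^{-t}\prod_{s<t}N_j(\ell_s)$. So all $R_j(t)$ tend to~$0$. For $t\ge1$, the ratio $R_{\pm i}(t)/R_0(t)$ tends to $1.01\cdot2^{\pm n}$, where~$n$ is the value of counter~$i$ before~$\ell_t$. Hence for small~$\varepsilon$, the numbers $R_j(t)$ satisfy the inequalities in (R1) and (R2).

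We build a reference chain with layers $0,\dots,T+1$, each having one state for each~$C_i$. States in layer~$t$ move to layer $\min(t+1,T+1)$ according to~$\mu_0$. Layer $t\le T$ has label~$\ell_t$, and layer $T+1$ has label $\Stop$. All atoms other than the~$C_i$ are constant on each layer. A reading depends only on the successor distribution, so it is constant on each layer and agrees on the last two layers.

For $t\le T$, give $p_j$ the value $M^{-1}(R_j(t))$ and $p_{j,n,l}$ the value $M^{-1}(lR_j(t)/n)$ on layer $t+1$. By (W2), on layer~$t$ we then have $r_j=R_j(t)$, and the $P_{j,n,l}$ are equally spaced. For each of these readings~$Q$, choose the value of~$z_Q$ on layer $t+1$ so that~\eqref{eq:balance} holds on layer~$t$. This is possible for small~$\varepsilon$, because~$Q$ is then small and~$\beta$ is interior to the range of~$B_0$.

Now $\mathsf{lo}_{j,n}=\mathsf{hi}_{j,n}=r_j/n$ on all layers. So the readings in (R3) are small too, and we choose their atoms~$z_Q$ in the same way. Values on layer~$0$ that have not been specified are arbitrary. On a layer $t<T$, the readings that (R3) compares with~$r_j$ have the value $M(R_j(t+1)/N_j(\ell_t))=R_j(t)$. So (R3) holds, and the query holds on layer~$0$.
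\end{proof}

\begin{lemma}\label{lem:sound}
If the instance has a model, then the machine can reach $(q_f,0,0)$.
\end{lemma}
\begin{proof}
\emph{Step 1: Linear inequalities.} Let~$y$ be a state with label $\ell\ne\Stop$, and write $N_j=N_j(\ell)$. Apply (W1) to $f_0=\mathsf{next}_\ell\land(r_0/N_0)$ and the four predicates $r_j/N_j$ with $j\ne0$. Let~$\pi_y$ be the restriction of the resulting measure to $\mathsf{next}_\ell$. By (R3), \eqref{eq:ruler} and monotonicity, we have $r_0(y)\le U(f_0)$ and $V(r_j/N_j)\le r_j(y)$. Since $r_j-\kappa r_j^2\ge0$, it follows that
\[
 \int(r_0+\kappa r_0^2)\,d\pi_y\ge N_0r_0(y),\qquad\int(r_j-\kappa r_j^2)\,d\pi_y\le N_jr_j(y)\quad(j\ne0).
\]
Put $u=r_0+2\kappa r_0^2$, and $x_j=r_j-2\kappa r_j^2\ge0$ for $j\ne0$. We claim that
\begin{equation}\label{eq:linear}
 \int u\,d\pi_y\ge N_0u(y),\qquad\int x_j\,d\pi_y\le N_jx_j(y).
\end{equation}
Suppose first that $\int r_j\,d\pi_y\ge N_jr_j(y)/2$. This always holds for $j=0$, as $\kappa r_0\le1$. Since~$\pi_y$ has mass at most~$1$ and $N_j\ge8$,
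\[
 \int r_j^2\,d\pi_y\ge\Bigl(\int r_j\,d\pi_y\Bigr)^2\ge2N_jr_j(y)^2 .
\]
Multiplying by~$\kappa$ and adding (for $j=0$) or subtracting (for $j\ne0$) gives the claim. In the remaining case we have $j\ne0$ and $\int x_j\,d\pi_y\le N_jr_j(y)/2\le N_jx_j(y)$.

By the choice of~$\delta$, $r_0\le r_j$ implies $x_j\ge\frac{199}{201}u\ge0.99u$. Also, $r_j\le r_0$ implies $x_j\le u$.

\emph{Step 2: Unfolding.} A \emph{path} is a sequence $\sigma=y_0\dots y_t$ in which, for $s<t$, the state~$y_s$ has a label $\ell_s\ne\Stop$ and $y_{s+1}\in\supp\pi_{y_s}$. Only~$y_0$ can have the label $\Start$. Put
\[
 w(\sigma)=\prod_{s<t}\frac{\pi_{y_s}(y_{s+1})}{N_0(\ell_s)},
\]
and let $e_i(\sigma)\in\mathbb Z$ be the total effect of $\ell_0,\dots,\ell_{t-1}$ on counter~$i$. We write $u(\sigma)$ and $x_j(\sigma)$ for the values at~$y_t$. A path is \emph{complete} if~$y_t$ has the label $\Stop$. A \emph{cut} at~$y$ is a set~$S$ of paths from~$y$, none a proper prefix of another, that contains a prefix of every complete path from~$y$. For every cut,
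\begin{equation}\label{eq:cut}
 u(y)\le\sum_{\sigma\in S}w(\sigma)u(\sigma),\qquad
 \sum_{\sigma\in S}w(\sigma)\,2^{\mp e_i(\sigma)}x_{\pm i}(\sigma)\le\gamma\,x_{\pm i}(y),
\end{equation}
where $\gamma=1.01$ if~$y$ has the label $\Start$, and $\gamma=1$ otherwise.

To see this, unfold~\eqref{eq:linear} for~$t$ steps, stopping at members of~$S$. A path without a prefix in~$S$ is not complete, so it can always be unfolded further. This gives~\eqref{eq:cut} for the members of~$S$ of length at most~$t$, with an extra term in each sum for the paths of length~$t$ without a prefix in~$S$. In the second inequality this term is nonnegative and can be dropped. In the first it is at most $16^{-t}\sup u$, which tends to~$0$.

\emph{Step 3: An invariant.} Let~$y$ have a label other than $\Start$, and let~$S$ be the set of all complete paths from~$y$. At their last states, (R2) gives $x_i\ge0.99u$ and $x_{-i}\ge0.99u$. By~\eqref{eq:cut} and the Cauchy-Schwarz inequality,
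\begin{equation}\label{eq:invariant}
 \sqrt{x_i(y)x_{-i}(y)}\ \ge\ \sum_{\sigma\in S}w(\sigma)\sqrt{x_i(\sigma)x_{-i}(\sigma)}\ \ge\ 0.99\,u(y).
\end{equation}

\emph{Step 4: Faults.} Let~$y$ satisfy the query, so that~$y$ has the label $\Start$ and $u(y)>0$. Call a path~$\sigma$ from~$y$ \emph{faulty} if for some~$i$, either $e_i(\sigma)<0$, or $e_i(\sigma)>0$ and the label of the last state tests counter~$i$ for zero. A complete path without a faulty prefix describes a run to $(q_f,0,0)$. Assume that there is no such run. Then the prefix-minimal faulty paths form a cut~$S$.

Let $\sigma\in S$, and put $\nu=0.99u(\sigma)$ and $\zeta_{\pm i}=2^{\mp e_i(\sigma)}x_{\pm i}(\sigma)$. As~$\sigma$ has positive length, \eqref{eq:invariant} gives $\zeta_i\zeta_{-i}\ge\nu^2$. Hence $\zeta_i+\zeta_{-i}\ge2\nu$ for both counters. For a counter~$i$ at fault, (R2) gives $\zeta_i\ge2\nu$ if $e_i(\sigma)<0$, and $\zeta_{-i}\ge2\nu$ if $e_i(\sigma)>0$. Together with $\zeta_i\zeta_{-i}\ge\nu^2$, this yields $\zeta_i+\zeta_{-i}\ge2.5\nu$. So the four numbers~$\zeta_j$ sum to at least $4.5\nu=4.455\,u(\sigma)$. Since $x_j(y)\le u(y)$, we obtain from~\eqref{eq:cut} that
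\[
 4.04\,u(y)\ \ge\ 1.01\sum_{j\ne0}x_j(y)\ \ge\ 4.455\sum_{\sigma\in S}w(\sigma)u(\sigma)\ \ge\ 4.455\,u(y).
\]
This contradicts $u(y)>0$.
\end{proof}

\section{The Trichotomy and Case Studies}\label{sec:cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Theorem~\ref{thm:generic} and Lemmas \ref{lem:psb} and~\ref{lem:stepwise}, which also provide finite models. Hardness is Lemma~\ref{lem:hard}. The undecidability claims are Theorems \ref{thm:inclusions} and~\ref{thm:bounds}.
\end{proof}

\begin{corollary}
For the logic of a finite set of integral modalities, the following are equivalent:
\begin{enumerate}
\item all modalities are Sugeno;
\item the logic is polynomial-space bounded;
\item satisfiability under bounds is decidable.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:psb}, Theorem~\ref{thm:generic} and Theorem~\ref{thm:bounds} in turn.
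\end{proof}

\begin{corollary}
If an integral modality depends continuously on the transition probabilities, then satisfiability under inclusions is undecidable.
\end{corollary}
\begin{proof}
Its profile is continuous with $h(0)=0$ and $h(1)=1$, so the modality is not stepwise.
\end{proof}

\paragraph*{The logic of `generally'}
This modality is Sugeno and not stepwise, so its logic is \EXP-complete under bounds and undecidable under inclusions. In~\cite{GSW} it is interpreted over countably supported distributions, and both statements hold there too. Indeed, polynomial-space boundedness and~\eqref{eq:threshold} are proved for that semantics in~\cite{GSW}, and the proofs of Lemma~\ref{lem:hard} and Theorem~\ref{thm:inclusions} make no other use of finite branching.

\paragraph*{The logic of `probably'}
Expectation is not Sugeno. So the logic of van Breugel and Worrell~\cite{BW05}, with atoms, is undecidable under closed bounds. This also extends to countable supports. For expectation, $U(f)=V(f)=\int_Af\,d\mu$ when $f\le d$, so (W1) holds with~$\pi$ the restriction of~$\mu$ to~$A$. The proof of Lemma~\ref{lem:sound} is then unchanged.

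\paragraph*{Quantiles and other averages}
A logic with finitely many quantile modalities~$\boldsymbol M_q$ is \EXP-complete under inclusions. By Lemma~\ref{lem:sugeno}, a kernel that does not depend on~$\alpha$ is Sugeno only if it is two-valued. Hence all other Choquet integrals in our class are undecidable under bounds. For instance, the lower and the upper median are both stepwise, but their arithmetic mean falls under the third case of the trichotomy. So does the mean of the least and the greatest value at a successor.

\paragraph*{Relational logics}
Non-expansive fuzzy $\ALC$ and metric modal logic are polynomial-space bounded over finitely branching models, the latter under the assumptions on the label space made in~\cite{GSW}. By Theorem~\ref{thm:generic}, both are in \EXP{} under bounds over such models. The former also admits rounding, with $t'=\rho\circ t$, so the theorem recovers the \EXP{} bound of~\cite{GSW25} under inclusions for finitely branching models.

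\section{Conclusions and Future Work}

We have shown that the \PSPACE{} criterion of~\cite{GSW} yields \EXP{} reasoning under global bounds for every system type, but does not guarantee decidability under inclusions. For integral modalities on finitely branching Markov chains, we have determined the status of both problems in all cases. One algebraic law governs decidability under bounds, and finiteness of the range of the profile then governs decidability under inclusions.

The classification does not cover probabilistic modalities that are not integrals in our sense, nor kernels that are not semialgebraic. For Sugeno modalities with discontinuous profiles, we have not treated upper bounds over infinitely branching chains. It also remains to find out how close the rounding property comes to being necessary for other functors. Metric modal logic under inclusions is a natural first test.

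\begin{thebibliography}{99}
\bibitem{BRV01} P.~Blackburn, M.~de~Rijke, and Y.~Venema. \emph{Modal Logic}. Cambridge University Press, 2001.
\bibitem{BDP15} S.~Borgwardt, F.~Distel, and R.~Pe\~naloza. The limits of decidability in fuzzy description logics with general concept inclusions. \emph{Artificial Intelligence}, 218:23--55, 2015.
\bibitem{BW05} F.~van Breugel and J.~Worrell. A behavioural pseudometric for probabilistic transition systems. \emph{Theoretical Computer Science}, 331(1):115--142, 2005.
\bibitem{Canny88} J.~Canny. Some algebraic and geometric computations in PSPACE. In \emph{STOC 1988}. ACM, 1988.
\bibitem{CK24} M.~Chodil and A.~Ku\v{c}era. The general and finite satisfiability problems for PCTL are undecidable. arXiv:2404.10648, 2024.
\bibitem{CK25} M.~Chodil and A.~Ku\v{c}era. The satisfiability and validity problems for probabilistic computational tree logic are highly undecidable. arXiv:2504.19207, 2025.
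\bibitem{CM13} M.~Couceiro and J.-L.~Marichal. Discrete integrals based on comonotonic modularity. \emph{Axioms}, 2(3):390--403, 2013.
\bibitem{vdD98} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.
\bibitem{ForsterEA26} J.~Forster, L.~Schr\"oder, P.~Wild, B.~K\"onig, and P.~Nora. Computing distinguishing formulae for threshold-based behavioural distances. arXiv:2602.12084, 2026.
\bibitem{GSW25} S.~Gebhart, L.~Schr\"oder, and P.~Wild. Non-expansive fuzzy $\ALC$. In \emph{IJCAI 2025}, pages 4509--4517, 2025. arXiv:2505.09416.
\bibitem{GSW} S.~Gebhart, L.~Schr\"oder, and P.~Wild. Non-expansive quantitative coalgebraic logic. arXiv:2510.11080. To appear in \emph{CSL 2027}.
\bibitem{GMG11} S.~Greco, B.~Matarazzo, and S.~Giove. The Choquet integral with respect to a level dependent capacity. \emph{Fuzzy Sets and Systems}, 175(1):1--35, 2011.
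\bibitem{KPS22} C.~Kupke, D.~Pattinson, and L.~Schr\"oder. Coalgebraic reasoning with global assumptions in arithmetic modal logics. \emph{ACM Transactions on Computational Logic}, 23(2), 2022.
\bibitem{Minsky67} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Pratt79} V.~Pratt. Models of program logics. In \emph{FOCS 1979}, pages 115--122. IEEE, 1979.
\bibitem{SP11} L.~Schr\"oder and D.~Pattinson. Description logics and fuzzy probability. In \emph{IJCAI 2011}, pages 1075--1081, 2011.
\bibitem{Shapley71} L.~Shapley. Cores of convex games. \emph{International Journal of Game Theory}, 1:11--26, 1971.
\bibitem{WildEA26} P.~Wild, L.~Schr\"oder, K.~Messing, B.~K\"onig, and J.~Forster. Generalized Kantorovich-Rubinstein duality beyond Hausdorff and Kantorovich. In \emph{FoSSaCS 2026}, volume 16503 of \emph{LNCS}, pages 636--657. Springer, 2026.
\bibitem{Yager88} R.~Yager. On ordered weighted averaging aggregation operators in multicriteria decisionmaking. \emph{IEEE Transactions on Systems, Man, and Cybernetics}, 18(1):183--190, 1988.
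\end{thebibliography}

\appendix
\section{Appendix: Deferred Proofs}

The construction of windows needs approximate control of probabilities by bounds. For atoms $C_1,\dots,C_N$ and $S\subseteq\{1,\dots,N\}$, write $C_S=\bigvee_{i\in S}C_i$.

\begin{lemma}\label{lem:mass}
Suppose that the profile~$h$ is not constant on $(0,1)$, and let $\varepsilon>0$. For all large~$N$ there is a finite set~$\Theta$ of closed bounds with the following properties.
\begin{enumerate}
\item In models of~$\Theta$, the~$C_i$ form a crisp partition, and $\bigl|\mu(C_S)-|S|/N\bigr|\le\varepsilon$ for all~$S$ at all states.
\item A chain satisfies~$\Theta$ if the~$C_i$ form a crisp partition and $\mu(C_i)=1/N$ for all~$i$ at all states.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $0<p_1<p_2<1$ with $h(p_1)<h(p_2)$. There is an integer~$n$ with $\lfloor p_1N\rfloor\le n<\lceil p_2N\rceil$ and $h(n/N)<h((n+1)/N)$. Choose rationals $z<z'$ between these two values. Let~$\Theta$ say that the~$C_i$ form a crisp partition, that $\hs C_S\le z$ for $|S|=n$, and that $\hs C_S\ge z'$ for $|S|=n+1$. The second claim is clear.

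For the first claim, fix a state. Let $G(s)$ be the total probability of the~$s$ most probable~$C_i$, minus $s/N$. Then~$G$ is concave on $\{0,\dots,N\}$ and vanishes at both ends. By~$\Theta$, any~$n$ of the~$C_i$ together are less probable than the $n+1$ least probable ones, so $G(n)\le1/N$. Concavity gives $G(s)\le\max(1/n,1/(N-n))$ for all~$s$, which is at most~$\varepsilon$ for large~$N$. This bounds $\mu(C_S)$ from above. The lower bound follows by taking complements.
\end{proof}

Under this hypothesis, we can therefore force $\mu(H')$, $\mu(H)$ and $\mu(A)$ to be as close as we like to any prescribed values that are consistent with $H'\subseteq H$ and $A\cap H=\emptyset$. The distribution~$\mu_0$ is then uniform.

\begin{proof}[Proof of Lemma~\ref{lem:window}]
By Lemma~\ref{lem:sugeno}, there is~$q$ such that $k(\cdot,q)$ is not almost everywhere equal to the indicator function of an initial segment of $[0,1]$. Then $0<q<1$. Let~$\alpha_0$ be the supremum of the interior of $\{\alpha\mid k(\alpha,q)>0\}$, or~$0$ if this interior is empty. By semialgebraicity, $k(\cdot,q)$ vanishes almost everywhere above~$\alpha_0$. So it is less than~$1$ on some open interval below~$\alpha_0$. We obtain nonempty open intervals $I_1$ and~$I_2$, with $I_1$ entirely below~$I_2$, such that
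\begin{equation}\label{eq:intervals}
 k(\cdot,q)<1\text{ on }I_1,\qquad k(\cdot,q)>0\text{ on }I_2 .
\end{equation}

\medskip\noindent\textbf{Case 1:} \emph{On some nonempty open set, $k$ is $C^2$ and $\partial_pk>0$.}

Dualizing reverses the sign of $\partial_p^2k$. So we may assume that there is an open box $I\times J\subseteq(0,1)^2$ such that~$k$ is $C^2$ near its closure, with $\partial_pk>0$ and $\partial_p^2k\le0$ there. In particular, $h$ is not constant on $(0,1)$. Choose rationals $a<b$ in~$I$ and put $H'=H$. By Lemma~\ref{lem:mass}, force $\mu(H)$ and $\mu(H\cup A)$ to lie in~$J$, with $\mu_0(A)>0$. Condition (W3) holds because $k(\alpha,\mu_0(H))>0$ for $\alpha\in I$ above~$b$.

At a state of a model of~$\Theta$, put
\[
 w_t(s)=k(a+t,\mu(H)+s)-k(a+t,\mu(H))\qquad(0\le t\le d,\ 0\le s\le\mu(A)).
\]
Then (W2) holds with $m(t)=w_t(\mu_0(A))$, computed in a reference chain. On the box, $\partial_pk$ is bounded away from~$0$ and $\partial_\alpha\partial_pk$ is bounded. Hence there is $\kappa\ge1$, independent of the state, with
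\[
 |w_t(s)-w_0(s)|\le2\kappa t\,w_0(s).
\]

We obtain~$\pi$ by the greedy construction from the theory of convex games~\cite{Shapley71}. List $A\cap\supp\mu$ as $y_1,y_2,\dots$ in order of decreasing~$f_0$. Put $Y_i=\{y_1,\dots,y_i\}$ and
\[
 \pi(y_i)=w_0(\mu(Y_i))-w_0(\mu(Y_{i-1})).
\]
This measure has mass at most~$1$, and $\pi(f_0>t)=w_0(\mu(A,f_0>t))$. If $y_i\in S\subseteq A$, then concavity of~$w_0$ gives $\pi(y_i)\le w_0(\mu(S\cap Y_i))-w_0(\mu(S\cap Y_{i-1}))$. Summing yields $\pi(S)\le w_0(\mu(S))$. Therefore
\[
 w_t(\mu(A,f_0>t))\le(1+2\kappa t)\,\pi(f_0>t),\qquad
 w_t(\mu(A,f_j>t))\ge(1-2\kappa t)\,\pi(f_j>t),
\]
where the second inequality is trivial if $2\kappa t>1$. Integrating over $t\in[0,d]$ gives (W1).

\medskip\noindent\textbf{Case 2:} \emph{We have $\partial_pk=0$ on every open set on which~$k$ is $C^2$.}

The same then holds for the dual kernel. In each subcase below, $m$ is a $C^1$ function $[0,d]\to(0,1]$. So $|M(x)-m(0)x|\le\kappa\,m(0)x^2$ for some $\kappa\ge1$. To obtain the inequalities in (W1), it thus suffices to find a successor~$y$ with
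\begin{equation}\label{eq:point}
 U(f_0)\le M(f_0(y)),\qquad V(f_j)\ge M(f_j(y))\quad(1\le j\le4),
\end{equation}
and to let~$\pi$ be the point mass at~$y$ of weight $m(0)$.

Apply $C^2$ cell decomposition to~$k$ on $I_2\times(0,q)$. After shrinking~$I_2$, we obtain continuous functions $0=\theta_0<\theta_1<\dots<\theta_{n+1}=q$ and $C^2$ functions $k_0\le\dots\le k_n$ on~$I_2$ such that
\[
 k(\alpha,p)=k_l(\alpha)\qquad\text{for }\theta_l(\alpha)<p<\theta_{l+1}(\alpha).
\]

\emph{Case 2a: $k_{l-1}<k_l$ at some point of~$I_2$, for some $l\ge1$.} Let~$a$ be a rational such point, and put $\theta=\theta_l(a)$. Choose $\eta>0$, and then a rational $b>a$ in~$I_2$, such that on $[a,b]$,
\[
 k_{l-1}<k_l,\qquad\theta_{l-1}<\theta-19\eta,\qquad|\theta_l-\theta|<\eta,\qquad\theta+21\eta<\theta_{l+1}.
\]
Since $h(\theta-2\eta)<h(\theta+2\eta)$, Lemma~\ref{lem:mass} lets us force
\[
 \mu(H')\in(\theta-19\eta,\theta-17\eta),\qquad\mu(H)\in(\theta-3\eta,\theta-\eta),\qquad\mu(A)\in(20\eta,22\eta).
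\]
Then $k(\alpha,\mu(H))=k(\alpha,\mu(H'))=k_{l-1}(\alpha)$ on $[a,b]$. Both $\mu(H\cup A)$ and $\mu(H'\cup A)$ lie strictly between $\theta_l$ and $\theta_{l+1}$ there. So (W2) holds with $m(t)=(k_l-k_{l-1})(a+t)$. Condition (W3) follows from~\eqref{eq:intervals}, since $\mu_0(H\cup A)<q$ and~$I_1$ lies below~$a$.

The integrand of $V(f)$ at~$t$ is nonnegative, and equals $m(t)$ if $\mu(A,f>t)\ge4\eta$. The integrand of $U(f)$ is at most $m(t)$, and vanishes if $\mu(A,f>t)\le16\eta$. Let~$v_0$ be the least $t\ge0$ with $\mu(A,f_0>t)\le16\eta$. For $j\ge1$, let~$v_j$ be the least $t\ge0$ with $\mu(A,f_j>t)<4\eta$. Then $U(f_0)\le M(v_0)$ and $V(f_j)\ge M(v_j)$. Moreover, $\mu(A,f_0\ge v_0)>16\eta$; for $v_0>0$ this holds by minimality and finiteness of $\supp\mu$, and for $v_0=0$ because $\mu(A)>20\eta$. Removing four sets of probability less than $4\eta$ leaves a successor $y\in A$ with $f_0(y)\ge v_0$ and $f_j(y)\le v_j$ for $1\le j\le4$. It satisfies~\eqref{eq:point}.

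\emph{Case 2b: $k_0>0$ at some point of~$I_2$.} Choose rationals $a<b$ in~$I_2$ with $k_0>0$ on $[a,b]$. Put $m(t)=k_0(a+t)$ and $H=H'=\emptyset$. If~$h$ is not constant on $(0,1)$, use Lemma~\ref{lem:mass} to force $0<\mu(A)<\min_{[a,b]}\theta_1$.

If~$h$ is constant on $(0,1)$, then by monotonicity $k(\alpha,\cdot)$ is constant on $(0,1)$ for almost all~$\alpha$. In this case use the partition into~$A$ and its complement, with $\mu_0(A)=q$. By~\eqref{eq:intervals} there is a rational~$z$ with $h(q)<z<1$. The bound $\hs A\le z$ holds in reference chains and forces $\mu(A)<1$.

Either way, $U(f)=V(f)=M(x)$, where~$x$ is the maximum of~$f$ on $A\cap\supp\mu$, for all $f\le d$. This gives (W2), and~\eqref{eq:point} holds at a point where~$f_0$ attains this maximum. If $A\cap\supp\mu$ is empty, then $U$ and~$V$ vanish and we take $\pi=0$. Condition (W3) follows from $\mu_0(A)\le q$ as in Case~2a.

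\emph{Case 2c: the remaining case.} If neither 2a nor 2b applies, then $k(\alpha,p)=0$ for all $\alpha\in I_2$ and $p<q$. The dual kernel satisfies~\eqref{eq:intervals} with $1-q$, $1-I_2$, $1-I_1$ in place of $q$, $I_1$, $I_2$. If 2a or 2b applies to it, we are done. Otherwise, after shrinking~$I_1$, we have $k(\alpha,p)=1$ for all $\alpha\in I_1$ and $p>q$. Hence
\[
 h(p)\le h(q)-\int_{I_2}k(\alpha,q)\,d\alpha\quad(p<q),\qquad
 h(p)\ge h(q)+\int_{I_1}(1-k(\alpha,q))\,d\alpha\quad(p>q).
\]
Both integrals are positive by~\eqref{eq:intervals}. So a suitable closed bound on $\hs H$ is equivalent to $\mu(H)=q$. Put $H'=H$ and $\mu_0(H)=q$, and let~$A$ be the complement of~$H$. Choose rationals $a<b$ in~$I_1$ such that $k(\cdot,q)$ is $C^1$ on $[a,b]$, and put $m(t)=1-k(a+t,q)$. Again $U(f)=V(f)=M(x)$ with~$x$ the maximum of~$f$ on $A\cap\supp\mu$, which gives (W1) and (W2). Condition (W3) holds because~$I_2$ lies above~$b$.
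\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Let $\chi$ and~$\chi_0$ be classical modal formulas over $\neg,\land,\Diamond$. It is \EXP-hard to decide whether some Kripke model satisfies~$\chi$ everywhere and~$\chi_0$ somewhere, and finite models suffice for this problem~\cite{BRV01}.

If $h=0$ on $[0,1)$, then the dual profile is~$1$ on $(0,1]$. So we may assume that $\theta=\sup\{p\mid h(p)=0\}<1$. Let~$n$ be the number of subformulas of $\chi$ and~$\chi_0$. Take a crisp atom~$p_\psi$ for each subformula. Require that these atoms respect $\neg$ and~$\land$, and that $p_\chi=1$. Take further pairwise disjoint crisp atoms $H$ and $A_{\psi,l}$, for subformulas $\Diamond\psi$ and $0\le l\le n$, and put $A_\psi=\bigvee_lA_{\psi,l}$. Impose
\[
 \hs H=0,\qquad\hs(H\lor A_{\psi,l})>0,
\]
and, for all subformulas $\Diamond\psi$ and $\Diamond\psi'$,
\[
 p_{\Diamond\psi}\land\hs\bigl(H\lor(A_\psi\land\neg p_\psi)\bigr)=0,\qquad
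 p_{\Diamond\psi}\land\neg p_{\Diamond\psi'}\land\hs\bigl(H\lor(A_\psi\land p_{\psi'})\bigr)=0 .
\]
The query is $p_{\chi_0}=1$. This instance has polynomial size.

Consider a state of a model. A set~$E$ disjoint from~$H$ with $\hs(H\lor E)=0$ is less probable than each $A_{\psi,l}$. So $n+1$ such sets cannot cover $A_\psi\cap\supp\mu$. Hence if $p_{\Diamond\psi}$ holds, there is a successor that satisfies~$p_\psi$ and fails every~$p_{\psi'}$ for which $p_{\Diamond\psi'}$ fails at the current state. Taking these successors as the accessibility relation gives a Kripke model in which each~$\psi$ holds exactly where~$p_\psi$ does.

Conversely, take a finite Kripke model for $\chi$ and~$\chi_0$. The states of the chain are pairs of a world and a tag, where a tag is $H$, one of the $A_{\psi,l}$, or blank. The atoms~$p_\psi$ are read off the world. As $\theta<1$, we can give the tag~$H$ a probability~$s$ with $h(s)=0$, each tag $A_{\psi,l}$ a probability~$\varepsilon$ with $s+\varepsilon>\theta$, and the blank tag the remaining probability. Every state draws the tag of its successor from this distribution. If the tag is $A_{\psi,l}$ and $\Diamond\psi$ holds at the current world, the next world is a fixed witness for $\Diamond\psi$. Otherwise the world is unchanged. This finite chain satisfies the instance.
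\end{proof}

\end{document}
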